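\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Failure of quantum saturation]
{Failure of quantum saturation for simply-laced groups,
and of the factor two for $E_8$}
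\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Belkale's saturation theorem for the fusion rules of
$\mathrm{SL}_n$ extends to no simple group of type $D$ or $E$, and that
for $E_8$ it is not restored by doubling the level and the weights. For
the second assertion we compute stretched fusion coefficients in closed
form, using equivariant principal bundles on an elliptic curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple group of type $ADE$, with
Lie algebra $\g$, root lattice $Q$ and highest root $\theta$. The simple
roots $\alpha_i$ and the fundamental weights $\omega_i$ are numbered as
in Bourbaki. We identify weights with coweights by the invariant form
with $\langle\theta,\theta\rangle=2$. For $\ell\ge0$ let $P_\ell$ be the
set of dominant weights $\lambda$ with
$\langle\lambda,\theta\rangle\le\ell$.

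For $\lambda,\mu,\nu\in P_\ell$ the \emph{fusion coefficient}
$N_\ell(\lambda,\mu,\nu)$ is the dimension of the space of conformal
blocks of level $\ell$ on $\PP^1$ with three marked points. For large
$\ell$ it is the dimension of
$(V(\lambda)\otimes V(\mu)\otimes V(\nu))^G$. We call $d\ge1$ a
\emph{quantum saturation factor} of $G$ if the implication
\begin{equation}\label{eq:sat}
 N_{k\ell}(k\lambda,k\mu,k\nu)\ne0\ \text{ for some }k\ge1
 \quad\Longrightarrow\quad
 N_{d\ell}(d\lambda,d\mu,d\nu)\ne0
\end{equation}
holds for all $\ell\ge1$ and all $\lambda,\mu,\nu\in P_\ell$ with
$\lambda+\mu+\nu\in Q$. The hypothesis of \eqref{eq:sat} is the subject
of the multiplicative eigenvalue problem, which was solved by
Teleman--Woodward \cite{TW} and refined by Belkale--Kumar \cite{BK2}.

If the level is omitted, \eqref{eq:sat} becomes the saturation problem
for tensor products. Knutson--Tao \cite{KT} proved that $d=1$ works in
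type $A$. Kapovich--Millson \cite{KM1} conjectured that $d=1$ works for
every simply-laced group and that $d=2$ works for every simple group.
They proved that the square of the least common multiple of the
coefficients of $\theta$ always works \cite{KM2}. The factor $2$ is known
for symplectic and special orthogonal groups \cite{BK1,Sam}, and a recent
preprint \cite{OAI} obtains the factor $1$ for $\mathrm{Spin}(2n)$. On the
quantum side, Belkale \cite{Be} proved that $1$ is a quantum saturation
factor in type $A$.

This raises the question whether either of the two Kapovich--Millson
predictions holds for fusion rules. We show that both fail.

\begin{Theorem}\label{thm:main}
\textup{(1)} If $G$ is of type $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$,
then
\[
 N_2(\theta,\theta,\theta)=0,\qquad N_4(2\theta,2\theta,2\theta)\ne0 .
\]

\textup{(2)} If $G$ is of type $E_8$, then
\begin{align}
 \sum_{k\ge0}N_{6k}(3k\omega_1,\,2k\omega_2,\,k\omega_4)\,t^k
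 &=\frac1{(1-t^4)(1-t^6)},\label{eq:A}\\
 \sum_{k\ge0}N_{3k}(k\omega_2,\,k\omega_2,\,k\omega_2)\,t^k
 &=\prod_{j=2}^{6}\frac1{1-t^j}.\label{eq:B}
\end{align}
\end{Theorem}

Part (1) is an elementary computation. The fusion rules of level $2$ are
well known, and we only point out their consequence for \eqref{eq:sat}.
The main result is part (2).

All weights of $E_8$ lie in $Q$, and the series \eqref{eq:A} has a
nonzero coefficient exactly for $k=0,4,6,8,\dots$. Together with
\cite{Be} this gives the following.

\begin{Corollary}\label{cor:main}
\textup{(1)} The number $1$ is a quantum saturation factor of $G$ if and
only if $G$ is of type $A$.

\textup{(2)} Every quantum saturation factor of $E_8$ is even and at
least $4$. In particular $2$ is not one:
\[
 N_{12}(6\omega_1,4\omega_2,2\omega_4)=0,\qquad
 N_{24}(12\omega_1,8\omega_2,4\omega_4)=1 .
\]
\end{Corollary}

The series \eqref{eq:B} shows a failure of a different kind. Its
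coefficient vanishes for $k=1$ and for no other $k$. So quantum
saturation cannot be restored by imposing further congruences on
$(\ell,\lambda,\mu,\nu)$, unless one also excludes nonzero fusion
coefficients.

The proof of (2) uses the fact that $\PP^1$, with orbifold points of
orders $(2,3,6)$ or $(3,3,3)$, is a quotient of an elliptic curve $E$.
By Looijenga's theorem \cite{Lo}, the theta functions of $G$-bundles on
$E$ form a polynomial ring. Friedman--Morgan--Witten \cite{FMW},
Friedman--Morgan \cite{FM} and Helmke--Slodowy \cite{HS} realized it as
the coordinate ring of a space of deformations of one unstable bundle.
We make that bundle equivariant for the automorphisms of $E$ and pass to
the fixed subspace. The new observation is that the coordinate ring of
this subspace is a ring of three-point conformal blocks. Its generators
can have degrees as sparse as $4$ and $6$.

We do not determine the least quantum saturation factor in types $D$ and
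$E$. Our examples do not contradict the Kapovich--Millson conjectures on
tensor products, on which we prove nothing.

\section{Review of conformal blocks}\label{sec:review}

We need an algebraic description of conformal blocks for
Theorem~\ref{thm:main}(1), and a geometric one for
Theorem~\ref{thm:main}(2).

Let $e$ be a highest root vector, and let $v_\nu\in V(\nu)$ be a highest
weight vector. Then $N_\ell(\lambda,\mu,\nu)$ is the dimension of the
space of $G$-invariant trilinear forms $\varphi$ on
$V(\lambda)\times V(\mu)\times V(\nu)$ such that
\begin{equation}\label{eq:level}
 \varphi\bigl(e^{\,\ell-\langle\nu,\theta\rangle+1}u,\ v,\ v_\nu\bigr)=0
 \qquad(u\in V(\lambda),\ v\in V(\mu)).
\end{equation}
This is the description of \cite{FSV} with the marked points $1,0,\infty$;
see also \cite[\S4]{Bea}.

\begin{Example}[Proof of Theorem~\ref{thm:main}(1)]
In types $D$ and $E$ the weight $\theta$ is fundamental. Hence $\g$
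occurs exactly once in $\g\otimes\g$, and every invariant trilinear form
on $\g$ is a multiple of $w(x,y,z)=\langle[z,x],y\rangle$. We have
\[
 (\ad e)^2x=-2\langle e,x\rangle e .
\]
Therefore $w([e,x],y,e)=-2\langle e,x\rangle\langle e,y\rangle$, which is
not identically zero. So $w$ violates \eqref{eq:level} for $\ell=2$, and
$N_2(\theta,\theta,\theta)=0$.

Next consider the invariant polynomial
\[
 F(x,y,z)=w(x,y,z)^2
 +4\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle .
\]
It is quadratic in each variable. The module $V(2\theta)\subset S^2\g$ is
spanned by the squares of the vectors in $G\cdot e$, so $F$ defines an
invariant trilinear form on $V(2\theta)$. This form is nonzero. Indeed,
for root vectors whose roots are $\alpha$, $\beta$, $-\alpha-\beta$, the
first term of $F$ is nonzero and the second is zero.

Take $z=e$, and put $u=\langle x,y\rangle$ and
$c=\langle e,x\rangle\langle e,y\rangle$. If $x$ is replaced by
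$\exp(t\ad e)x$, then $c$ does not change, while
\[
 w\mapsto w-2tc,\qquad u\mapsto u+tw-t^2c .
\]
Thus $F=w^2+4cu$ does not change. Differentiating at $t=0$ gives
\eqref{eq:level} for $\ell=4$. Hence
$N_4(2\theta,2\theta,2\theta)\ne0$.
\end{Example}

From now on $G$ is of type $E_8$. Every representation is self-dual and
every semisimple element is conjugate to its inverse, so conventions on
duals play no role. The coefficients of $\theta$ are
\[
 (m_1,\dots,m_8)=(2,3,4,6,5,4,3,2),
\]
and we put $m_0=1$ for the affine node.

We use the following results from \cite{TUY,LS,So}.
\begin{enumerate}
\item[(a)] For a smooth projective curve $C$, the stack $\Bun_G(C)$ is
smooth and irreducible. Its Picard group is infinite cyclic, with a
generator $\Theta$ that restricts to $\cO(1)$ on the affine Grassmannian
at any point. We have $\Theta^{60}\cong\det R\Gamma(C,\ad)^{-1}$. If $C$
has genus one, then $\dim H^0(\Bun_G(C),\Theta^k)=\#P_k$.

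\item[(b)] Let $\cB$ be the stack of $G$-bundles on $\PP^1$ with Borel
reductions at three points. It is smooth and irreducible. Its line
bundles $\mathcal L(\ell;\lambda_1,\lambda_2,\lambda_3)$ are indexed by an
integer $\ell$ and three weights. The integer $\ell$ is the degree on the
affine Grassmannian at an unmarked point. On the affine flag variety at
the $i$-th marked point, the degrees on the Schubert lines are
$\langle\lambda_i,\alpha_a\rangle$ for $a\ne0$ and
$\ell-\langle\lambda_i,\theta\rangle$ for $a=0$. If all
$\lambda_i\in P_\ell$, the space of sections has dimension
$N_\ell(\lambda_1,\lambda_2,\lambda_3)$.
\end{enumerate}

Let $E$ be the elliptic curve with an automorphism of order $6$ fixing
the origin $o$. Let $\Gamma$ be its group of such automorphisms of order
$n=6$ or $n=3$. Then $E\to E/\Gamma=\PP^1$ has three branch points, with
stabilizers of orders $(2,3,6)$ or $(3,3,3)$ respectively.

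Given a $\Gamma$-equivariant $G$-bundle, a generator of each stabilizer
acts on the fiber by an element of $G$, well defined up to conjugacy. We
call these three conjugacy classes the \emph{local type}. They do not
depend on the generators, which are unique up to inversion. The local
type is constant in connected families. Write the classes as those of
$\exp(2\pi\sqrt{-1}\,x_i)$, with $x_i$ in the closed fundamental alcove.

\begin{enumerate}
\item[(c)] The stack $\cM$ of equivariant bundles of a given local type is
isomorphic to the stack of torsors on $\PP^1$ with parahoric structure of
type $x_i$ at the $i$-th branch point \cite{BS} (see also \cite{TW}). Away
from the branch points the isomorphism is descent.
\end{enumerate}

We also write $\Theta$ for the pullback of $\Theta$ under the forgetful
map $\cM\to\Bun_G(E)$.

\begin{Lemma}\label{lem:blocks}
Suppose that each $x_i$ is a vertex $\omega_{a_i}/m_{a_i}$ of the alcove.
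Then $\cM$ is smooth and irreducible, and
\[
 \dim H^0(\cM,\Theta^k)=N_{nk}(nkx_1,\,nkx_2,\,nkx_3)\qquad(k\ge0).
\]
\end{Lemma}

\begin{proof}
Each of the three parahoric subgroups contains the Iwahori subgroup. By
(c) we get a smooth proper map $p\colon\cB\to\cM$ whose fibers are
products of flag varieties. Hence $\cM$ is smooth and irreducible, and
$p_*\cO=\cO$.

Write $p^*\Theta=\mathcal L(\ell;\lambda_1,\lambda_2,\lambda_3)$. The map
$p$ contracts all Schubert lines at the $i$-th point except the one
indexed by $a_i$. By (b), this forces $\lambda_i=\ell x_i$.

A modification at an unmarked point of $\PP^1$ pulls back to the same
modification at each of its $n$ preimages in $E$. By (a), each of them
contributes $1$ to the degree of $\Theta$. So $\ell=n$, and the assertion
follows from (b).
\end{proof}

\section{A study of an unstable bundle}\label{sec:bundle}

Let $\g=\bigoplus_{j=-6}^6\g_j$ be the grading by the coefficient of
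$\alpha_4$, and let $L$ be the Levi subgroup with Lie algebra $\g_0$. We
regard $\Gm$ as a central subgroup of $L$ through $\omega_4$. It acts on
$\g_j$ with weight $j$.

For an $L$-bundle $\cE$ on $E$, let $\cG_j$ be the vector bundle
associated with $\g_j$, and let $\cE_G$ be the induced $G$-bundle. Thus
$\ad\cE_G=\bigoplus_j\cG_j$. The goal of this section is the following.

\begin{Theorem}\label{thm:bundle}
There is an $L$-bundle $\cE$ on $E$ with the following properties.

\textup{(1)} We have $H^1(\cG_j)=H^0(\cG_{-j})=0$ for $j>0$, and
\[
 \dim H^1(\cG_{-j})=\deg\cG_j=1,2,2,2,1,1\qquad(j=1,\dots,6).
\]
Moreover $H^1(\cG_0)=H^1(\cO)$, and translations of $E$ deform $\cE$
nontrivially in this direction.

\textup{(2)} The bundle $\cE$ has an equivariant structure \textup{(A)}
for $n=6$ and an equivariant structure \textup{(B)} for $n=3$. In both
cases $H^1(\cG_0)^\Gamma=0$. The weights of $\Gm$ on
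$H^1(\ad\cE_G)^\Gamma$, each of multiplicity one, are
\[
 \textup{(A)}\ \ -4,-6;\qquad\qquad \textup{(B)}\ \ -2,-3,-4,-5,-6 .
\]

\textup{(3)} The local type of $\cE_G$ is
$(\omega_1/2,\ \omega_2/3,\ \omega_4/6)$ in case \textup{(A)}, and
$(\omega_2/3,\ \omega_2/3,\ \omega_2/3)$ in case \textup{(B)}.
\end{Theorem}

The underlying bundle is the minimally unstable bundle of \cite{FM,HS},
and part (1) is due to these authors. We need its construction in an
equivariant form.

Let $W_2,W_3,W_5$ be the irreducible $L$-modules with highest weights
$\omega_2,\omega_1,\omega_8$. They have dimensions $2,3,5$, and each has
determinant $D=\omega_4$. They identify $L$ with the group of triples in
$\mathrm{GL}_2\times\mathrm{GL}_3\times\mathrm{GL}_5$ with equal
determinants. We have $\g_{-j}=\g_j^*$ and
\begin{equation}\label{eq:gj}
\begin{aligned}
 \g_1&=W_2\otimes W_3\otimes W_5\otimes D^{-1},&
 \g_2&=\textstyle\bigwedge^2W_3\otimes\bigwedge^2W_5\otimes D^{-1},\\
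 \g_3&=\textstyle W_2\otimes\bigwedge^3W_5\otimes D^{-1},&
 \g_4&=\textstyle W_3\otimes\bigwedge^4W_5\otimes D^{-1},\\
 \g_5&=\textstyle W_2\otimes\bigwedge^2W_3\otimes D^{-1},&
 \g_6&=W_5 .
\end{aligned}
\end{equation}
Indeed $\g_j$ is irreducible, and each simple factor of $L$ acts through
a minuscule or trivial representation. The centers of these factors
determine the exterior degrees, which are $j$ modulo $2$, $3$, $5$. The
power of $D$ is fixed by the weights of $\Gm$ on $W_2,W_3,W_5,D$, which
are $15,10,6,30$.

We first work with the group of order $6$. Let $K$ be the canonical
bundle of $E$, and let $q$ be the character by which the group acts on
$H^0(K)$. Then $K=\cO\otimes q$, and $q$ has order $6$. Let $A=\cO(o)$,
with its natural equivariant structure. Its fiber at $o$ has character
$q^{-1}$. At any other point the stabilizer acts trivially on its fiber.

Put $\cA_1=A$, and define $\cA_r$ inductively as the nonsplit extension
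\begin{equation}\label{eq:atiyah}
 0\to K^{r-1}\to\cA_r\to\cA_{r-1}\to0 .
\end{equation}
By Atiyah \cite{At}, $\cA_r$ is stable of rank $r$ and degree $1$. These
extensions are equivariant. In fact $H^0(\cA_{r-1})=q^{r-2}$ by
induction, so
\[
 \operatorname{Ext}^1(\cA_{r-1},K^{r-1})
 =H^0(\cA_{r-1}\otimes K^{2-r})^*
\]
is the trivial character, and then $H^0(\cA_r)=q^{r-1}$. In equivariant
$K$-theory we get
\begin{equation}\label{eq:class}
 [\cA_r]=A+q+q^2+\dots+q^{r-1},\qquad \det\cA_r=A\,q^{r(r-1)/2}.
\end{equation}

Now set $\cW_r=\cA_r\otimes q^{b_r}$ for $r=2,3,5$, where
\[
 \text{(A)}\ \ (b_2,b_3,b_5)=(4,0,1),\qquad
 \text{(B)}\ \ (b_2,b_3,b_5)=(1,2,1).
\]
In both cases all three determinants equal $A\,q^3$. So the $\cW_r$
define an equivariant $L$-bundle $\cE$. In case (B) we restrict the
equivariant structure to the subgroup of order $3$.

\begin{proof}[Proof of Theorem~\ref{thm:bundle}(1)]
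Tensor products and exterior powers of semistable bundles are semistable
in characteristic zero. By \eqref{eq:gj}, $\cG_j$ is semistable of slope
$j/30$. Its rank is $30,30,20,15,6,5$ for $j=1,\dots,6$. This gives the
vanishing statements and the dimensions.

The bundle $\cG_0$ is the sum of $\cO$ and the bundles of traceless
endomorphisms of the $\cW_r$. The latter have degree zero and no
sections, so they have no cohomology. The remaining space $H^1(\cO)$
records the deformations of the common determinant $\cO(o)$.
Translations map $E$ isomorphically onto $\Pic^1(E)$, which proves the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}(2)]
The space $H^1(\cO)$ has character $q^{-1}$, so it has no invariants in
either case. By Serre duality $H^1(\cG_{-j})=H^0(\cG_j\otimes K)^*$. By
part (1), the character of $H^0(\cG_j\otimes K)$ is the equivariant Euler
characteristic $\chi(\cG_j\otimes K)$.

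The exact sequences relating consecutive powers of $A$ give
\begin{equation}\label{eq:chi}
 \chi(A^2)=1+q^{-2},\quad \chi(A)=1,\quad
 \chi(\cO)=1-q^{-1},\quad \chi(A^{-1})=-q^{-1}.
\end{equation}
Let $V_j$ be the bundle obtained from \eqref{eq:gj} by substituting
$\cA_r$ for $W_r$ and $A$ for $D$. Write $[V_j]=\sum_mc_mA^m$, using the
filtrations \eqref{eq:atiyah}. Put
\begin{gather*}
 S=q+q^2,\qquad R=q+q^2+q^3+q^4,\\
 R_2=q^3+q^4+2q^5+q^6+q^7,\qquad
 R_3=q^6+q^7+q^8+q^9,\qquad R_4=q^{10},
\end{gather*}
so that $R_i$ is the $i$-th exterior power of $R$. We have $c_2=1$ for
$j=1$, and $c_2=0$ otherwise. The other coefficients are listed below,
together with the Euler characteristics computed from \eqref{eq:chi}.
\[
\begin{array}{c|ccc|c}
 j&c_1&c_0&c_{-1}&\chi(V_j)\\ \hline
 1&q+S+R&qS+qR+SR&qSR&1+q^{-2}-q^4\\
 2&SR&q^3R+SR_2&q^3R_2&q^2+q^4\\
 3&R_2&R_3+qR_2&qR_3&q^4+q^6\\
 4&R_3&R_4+SR_3&SR_4&q^8+q^{10}\\
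 5&S&q^3+qS&q^4&q^3\\
 6&1&R&0&q^4
\end{array}
\]
Since $q^6=1$, the first Euler characteristic equals $1$.

We have $\cG_j\otimes K=V_j\otimes q^{e_j}$. The exponent $e_j$ is read
off from \eqref{eq:gj}: each factor $\bigwedge^iW_r$ contributes $ib_r$,
the factor $D^{-1}$ contributes $-3$, and $K$ contributes $1$. We obtain
the following values modulo $6$, and the following characters of
$H^0(\cG_j\otimes K)$.
\[
\begin{array}{cc|cccccc}
 &j&1&2&3&4&5&6\\ \hline
 \text{(A)}&e_j&3&0&5&2&2&2\\
 &\text{character}&q^3&q^2+q^4&q^3+q^5&1+q^4&q^5&1\\ \hline
 \text{(B)}&e_j&2&4&2&4&3&2\\
 &\text{character}&q^2&1+q^2&1+q^2&1+q^2&1&1
\end{array}
\]
In case (A) the trivial character occurs once for $j=4$ and once for
$j=6$, and for no other $j$. In case (B) we put $q^3=1$, and it occurs
once for each $j=2,\dots,6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}(3)]
The characters of a stabilizer on the fibers of the $\cW_r$ follow from
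\eqref{eq:class}. One substitutes $A=q^{-1}$ at $o$, and $A=1$ at the
other points. The next table lists the exponents of $q$ modulo the order
of the stabilizer.
\[
\begin{array}{c|l|c|cccc}
 \text{row}&\text{point}&\text{order}&W_2&W_3&W_5&D\\ \hline
 \mathrm{i}&\text{(A)},\ o&6&3,5&1,2,5&0,2,3,4,5&2\\
 \mathrm{ii}&\text{(A) or (B), not }o&3&1,2&0,1,2&0,1,1,2,2&0\\
 \mathrm{iii}&\text{(A), not }o&2&0,1&0,0,1&0,0,1,1,1&1\\
 \mathrm{iv}&\text{(B)},\ o&3&0,2&0,1,1&0,0,1,2,2&2
\end{array}
\]
By \eqref{eq:gj}, the dimensions of the fixed subspaces are as follows.
The last column is the dimension of the centralizer in $\g$.
\begin{equation}\label{eq:fixed}
\begin{array}{c|ccccccc|c}
 \text{row}&\g_0&\g_1&\g_2&\g_3&\g_4&\g_5&\g_6&\g\\ \hline
 \mathrm{i}&8&5&6&4&2&1&1&46\\
 \mathrm{ii}&12&10&10&6&5&2&1&80\\
 \mathrm{iii}&18&15&14&10&7&3&2&120\\
 \mathrm{iv}&14&10&9&7&4&1&2&80
\end{array}
\end{equation}

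These dimensions determine the conjugacy classes. Classes of elements of
order dividing $r$ correspond to the solutions of
$\sum_{a=0}^8m_as_a=r$ in nonnegative integers. The nodes with $s_a=0$
form the Dynkin diagram of the centralizer \cite[\S8.6]{Kac}.

For $r=2$ the centralizers have dimensions $248,136,120$, and the last
one belongs to $\omega_1/2$. For $r=3$ they have dimensions
$248,134,92,86,80$, and the last one belongs to $\omega_2/3$.

For $r=6$ we need a centralizer with $38$ roots. The solutions supported
on one node are the five vertices of the alcove of order dividing $3$ or
$2$, which have at least $72$ roots, and $\omega_4/6$. The latter has
type $A_5A_2A_1$, with $38$ roots. The solutions supported on two or more
nodes give the types
\begin{gather*}
 E_7,\ D_7,\ E_6A_1,\ E_6,\ D_6A_1,\ D_6,\ A_7,\ D_5A_2,\\
 D_5A_1^2,\ A_6A_1,\ D_5A_1,\ A_6,\ D_4A_3,\ A_5A_2,\ A_5A_1^2,\ A_4A_3 .
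\end{gather*}
The first twelve have at least $42$ roots, and the last four have at most
$36$. Hence the class in row i is that of $\omega_4/6$.
\end{proof}

\begin{Remark}
The table \eqref{eq:fixed} gives an independent check of part (2). By the
Riemann--Roch theorem on $E/\Gamma$, the difference
$\dim H^1(\cG_{-j})^\Gamma-\dim H^0(\cG_j)^\Gamma$ equals $\dim\g_j$ minus
the sum of the three fixed dimensions. For $j=1,\dots,6$ this gives
$0,0,0,1,0,1$ in case (A) and $0,1,1,1,1,1$ in case (B). This agrees with
the characters found above, in which $q$ does not occur, so that
$H^0(\cG_j)^\Gamma=0$.
\end{Remark}

\section{Proof of Theorem~\ref{thm:main}(2)}

Let $P=LU$ be the parabolic subgroup with
$\operatorname{Lie}U=\bigoplus_{j>0}\g_{-j}$. Consider pairs consisting
of a $P$-bundle $\mathcal P$ on $E$ and an isomorphism
$\mathcal P/U\cong\cE$. The group $\Gm$ acts on such pairs by changing
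the isomorphism. The group $\Gamma$ acts by pullback, using the
equivariant structure (A) or (B). The two actions commute.

\begin{Lemma}\label{lem:slice}
These pairs have no nontrivial automorphisms, and they have a fine moduli
space $Z$. There is a $\Gm\times\Gamma$-equivariant isomorphism
\[
 Z\cong\bigoplus_{j=1}^6H^1(\cG_{-j}),
\]
under which the split pair corresponds to $0$.
\end{Lemma}

\begin{proof}
This is the parabolic construction of \cite{FM}. The group $U$ has a
central filtration with quotients $\g_{-j}$. We have $H^0(\cG_{-j})=0$,
and $H^2$ vanishes on a curve. So there are no automorphisms, and the
moduli functor is an iterated torsor under the vector spaces
$H^1(\cG_{-j})$. It is therefore represented by an affine space $Z$, whose
tangent space at the split pair is $\bigoplus_jH^1(\cG_{-j})$.

The action of $\Gm$ gives $\C[Z]$ a positive grading. Let $\mathfrak m$ be
the ideal of the split pair. A $\Gm\times\Gamma$-stable complement of
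$\mathfrak m^2$ in $\mathfrak m$ freely generates $\C[Z]$, and this gives
the required isomorphism.
\end{proof}

Let $\C[Z]_k$ be the space of functions of degree $k$, where the linear
functions on $H^1(\cG_{-j})$ have degree $j$. Extension of the structure
group gives a morphism $[Z/\Gm]\to\Bun_G(E)$ that sends $0$ to $\cE_G$.

The weight of $\Gm$ on $\det R\Gamma(E,\ad\cE_G)$ is
\[
 \sum_{j=-6}^6j\deg\cG_j=2(1+4+6+8+5+6)=60 .
\]
By (a), $\Gm$ acts on the fiber of $\Theta$ at $\cE_G$ with weight $-1$.
An equivariant line bundle on $Z$ is determined by its fiber at $0$.
Hence pullback of sections gives a map
\[
 \rho_k\colon H^0(\Bun_G(E),\Theta^k)\longrightarrow\C[Z]_k .
\]

The following lemma is the form taken by Looijenga's theorem in
\cite{FM,HS}. We include a short proof.

\begin{Lemma}\label{lem:looijenga}
The map $\rho_k$ is bijective.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:bundle}(1), the variables of $\C[Z]$ have degrees
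$1,2,2,3,3,4,4,5,6$. These are the numbers $m_0,\dots,m_8$ in some order.
So $\dim\C[Z]_k=\#P_k$, and by (a) it suffices to prove injectivity.

The curve $E$ acts on $\Bun_G(E)$ by translations and preserves the
isomorphism class of $\Theta$. This gives a morphism from $E$ to the
projective linear group of $H^0(\Bun_G(E),\Theta^k)$. It is constant,
because $E$ is complete and the target is affine. Hence the zero locus of
every section is invariant under translations.

Suppose that $\rho_k(s)=0$. Then $s$ vanishes on the image of the map
$E\times Z\to\Bun_G(E)$ obtained by translating the bundles of $Z$. By
Theorem~\ref{thm:bundle}(1), its differential at $(o,0)$ is onto
\[
 H^1(\ad\cE_G)=H^1(\cO)\oplus\bigoplus_{j>0}H^1(\cG_{-j}).
\]
So the map is smooth at this point, and its image contains a nonempty
open substack. Since $\Bun_G(E)$ is smooth and irreducible, $s=0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
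Let $\cM$ be the stack of $\Gamma$-equivariant $G$-bundles with the local
type of $\cE_G$. By Theorem~\ref{thm:bundle}(3) this type consists of
vertices of the alcove, so Lemma~\ref{lem:blocks} applies.

Let $Z^\Gamma$ be the fixed subspace of $Z$. Over $Z^\Gamma$ the universal
pair is isomorphic to its pullback by each element of $\Gamma$. These
isomorphisms are unique by Lemma~\ref{lem:slice}, so they define an
equivariant structure. Since $Z^\Gamma$ is connected and contains $0$,
the local type is everywhere that of $\cE_G$. We obtain a morphism
$[Z^\Gamma/\Gm]\to\cM$, compatible with the maps to $\Bun_G(E)$. This
gives maps
\begin{equation}\label{eq:comp}
 H^0(\Bun_G(E),\Theta^k)\longrightarrow H^0(\cM,\Theta^k)
 \xrightarrow{\ \sigma_k\ }\C[Z^\Gamma]_k .
\end{equation}

The composite in \eqref{eq:comp} is $\rho_k$ followed by restriction to
the linear subspace $Z^\Gamma$. It is surjective by
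Lemma~\ref{lem:looijenga}. Hence $\sigma_k$ is surjective.

The first order deformations of $\cE_G$ in $\cM$ form the space
$H^1(\ad\cE_G)^\Gamma$. By Theorem~\ref{thm:bundle}(1),(2) this space is
$\bigoplus_{j>0}H^1(\cG_{-j})^\Gamma$, which is the tangent space of
$Z^\Gamma$ at $0$. Hence $Z^\Gamma\to\cM$ is smooth at $0$, and its image
contains a nonempty open substack. As $\cM$ is smooth and irreducible,
$\sigma_k$ is injective.

Combining this with Lemma~\ref{lem:blocks}, we get
\[
 N_{nk}(nkx_1,\,nkx_2,\,nkx_3)=\dim\C[Z^\Gamma]_k\qquad(k\ge0).
\]
In case (A) we have $n=6$ and
$(6x_1,6x_2,6x_3)=(3\omega_1,2\omega_2,\omega_4)$. By
Theorem~\ref{thm:bundle}(2), the polynomial ring $\C[Z^\Gamma]$ has
generators of degrees $4$ and $6$. This proves \eqref{eq:A}. In case (B)
we have $n=3$ and $3x_i=\omega_2$, and the generators have degrees
$2,3,4,5,6$. This proves \eqref{eq:B}.
\end{proof}

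\end{document}
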